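\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{\sc Step}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[Nilpotent groups acting on unirational varieties]{Nilpotent groups of large class acting on unirational varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

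\begin{abstract}
Let $\ell>c$ be a prime dividing $p^e+1$ for some $e$. We show that every finite metabelian $\ell$-group of class at most $c$ with $s$ generators acts faithfully on a unirational variety in characteristic $p$ whose dimension depends only on $c$ and $s$. We also find $\ell$-groups of class $c$, for infinitely many $\ell$, among the automorphisms of the perfect closure of $\bk(x_1,\dots,x_{2c-1})$. Thus Guld's theorem does not extend to perfect closures of function fields, even if class two is replaced by any other fixed class.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By a classical theorem of Jordan \cite{Jordan}, every finite subgroup of $\mathrm{GL}_n(\mathbb C)$ has an abelian subgroup of index bounded in terms of $n$. In characteristic zero it has the following birational counterparts.

\begin{theorem}\label{thm-char0}
Let $X$ be a complex variety of dimension $n$ and $\Gamma$ a finite subgroup of $\Bir(X)$.
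\begin{enumerate}
\item {\rm (Prokhorov--Shramov \cite{PS16}, Birkar \cite{Birkar}.)} If $X$ is rationally connected, then $\Gamma$ has an abelian subgroup of index bounded in terms of $n$.
\item {\rm (Guld \cite{Guld}.)} For any $X$, the group $\Gamma$ has a nilpotent subgroup of class at most two and of index bounded in terms of $X$.
\end{enumerate}
\end{theorem}

Class two is needed in (2), since Zarhin \cite{Zarhin} found arbitrarily large Heisenberg groups acting birationally on the product of $\bP^1$ and an elliptic curve.

From now on $\bk$ is an algebraically closed field of characteristic $p>0$. Jordan's theorem remains true over $\bk$ for $p'$-groups, that is, finite groups of order prime to $p$. Larsen and Pink \cite{LP} proved a version for all finite linear groups. Hu \cite{Hu} extended both statements to algebraic groups and to automorphism groups of projective varieties, and asked about the Cremona groups $\Cr_n(\bk)$. Chen and Shramov \cite{CS} settled the case $n=2$ and proved the analogue of Theorem~\ref{thm-char0}(2) for surfaces.

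A unirational variety over $\bk$ may have only inseparable parametrizations. We study what this does to Theorem~\ref{thm-char0}. Write $F^{\pf}$ for the perfect closure of a field $F$.

\begin{definition}
The \emph{perfect Cremona group} of rank $n$ is
$$\Cr_n^{\pf}(\bk)\coloneqq\Aut_{\bk}\bigl(\bk(x_1,\dots,x_n)^{\pf}\bigr).$$
A group $G$ is \emph{generalized $p$-Jordan of class $c$} if there is a constant $J$ such that each finite $p'$-subgroup of $G$ has a nilpotent subgroup of class at most $c$ and index at most $J$.
\end{definition}

One might expect class two to suffice here as well. Our first result says that the class has to grow at least linearly with the rank.

\begin{theorem}\label{thm-cremona}
Let $c\ge2$ and $n\ge 2c-1$. Let $\ell>c$ be a prime dividing $p^e+1$ for some $e\geq1$. Then $\Cr_n^{\pf}(\bk)$ contains a finite $\ell$-group of nilpotency class exactly $c$. Consequently, $\Cr_n^{\pf}(\bk)$ is not generalized $p$-Jordan of class $c-1$.
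\end{theorem}

Our second result shows that this is not confined to a few special groups. Recall that a group is \emph{metabelian} if its commutator subgroup is abelian.

\begin{theorem}\label{thm-metabelian}
Let $c\ge 2$, and let $\Gamma$ be a nontrivial finite metabelian nilpotent group of class at most $c$, generated by $s$ elements. Suppose that the exponent of $\Gamma$ divides $p^e+1$ for some $e\ge1$ and is prime to $c!$. Then $\Gamma$ acts faithfully on a normal projective unirational variety over $\bk$ of dimension $sc^s(2c-1)$.
\end{theorem}

\begin{remark}
If an odd prime $\ell$ divides $p^e+1$, then $\ell^a$ divides $p^{e\ell^{a-1}}+1$ for every $a\geq1$. So for $\ell$ as in Theorem~\ref{thm-cremona}, Theorem~\ref{thm-metabelian} covers all metabelian $\ell$-groups of class at most $c$, whatever their exponent. The dimension does not depend on $\ell$ or $p$. In contrast, a non-abelian $\ell$-group acts faithfully on a complex rationally connected variety only in dimension at least $\ell-1$ (see \cite{Xu}).
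\end{remark}

\begin{remark}
The proof combines two known ideas. The first is that embedding problems for abelian-by-cyclic groups are governed by norm equations (see e.g.\ \cite{MS}). The second is Shioda's parametrization \cite{Shioda} of the Fermat surface of degree $p^e+1$. The point of this note is that a twisted Fermat surface solves a norm equation of arbitrarily large degree while adding only two dimensions, and that this step can be iterated equivariantly. Theorem~\ref{thm-metabelian} then follows from a version of the Magnus embedding.
\end{remark}

Our results are constructions only, and they fall short of a classification. We prove no upper bound for finite groups acting on unirational varieties. The parametrizations that we use are inseparable, so we make no claim about $\Cr_n(\bk)$ itself. The natural converse to Theorem~\ref{thm-metabelian} is the following, which we leave open.

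\begin{question}
Does every finite $p'$-group acting faithfully on an $n$-dimensional unirational variety over $\bk$ have a metabelian nilpotent subgroup whose index, class and number of generators are bounded in terms of $n$?
\end{question}

\section{Preliminaries}

Fix an integer $c\ge2$ and an integer $m>1$ prime to $c!$. Put $R\coloneqq\bZ/m\bZ$.

\subsection{Two group-theoretic lemmas}

Let $M\coloneqq R[T]/\bigl((T-1)^c\bigr)$. For $1\le k\le c$, the identity $k\binom mk=m\binom{m-1}{k-1}$ shows that $m$ divides $\binom mk$. Hence
\begin{equation}\label{eq-norm-zero}
1+T+\dots+T^{m-1}=\sum_{k\ge1}\binom mk(T-1)^{k-1}=0\quad\text{in }M.
\end{equation}
In particular $T^m=1$, and we can form the group
$$P_c(m)\coloneqq M\rtimes\langle\sigma\rangle,$$
where $\sigma$ has order $m$ and $\sigma^{-1}a\sigma=Ta$ for $a\in M$.

\begin{lemma}\label{lemma-class}
The group $P_c(m)$ has order $m^{c+1}$ and is nilpotent of class exactly $c$.
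\end{lemma}

\begin{proof}
The $R$-module $M$ is free of rank $c$. For $k\ge2$, the $k$-th term of the lower central series of $P_c(m)$ is $(T-1)^{k-1}M$. It is nonzero exactly when $k\le c$.
\end{proof}

We will use the Lazard correspondence (see \cite{Lazard} or \cite[Chapter~10]{Khukhro}). The Baker--Campbell--Hausdorff formula gives an equivalence between finite nilpotent Lie rings and finite nilpotent groups, both of class at most $c$ and of order prime to $c!$. It preserves underlying sets, subobjects, quotients, direct products, orders of elements and derived length.

\begin{lemma}\label{lemma-subquotient}
Let $\Gamma$ be a finite metabelian nilpotent group of class at most $c$ and exponent dividing $m$, generated by $s$ elements. Then $\Gamma$ is a quotient of a subgroup of $P_c(m)^{sc^s}$.
\end{lemma}

\begin{proof}
Let $\mathfrak f$ be the free metabelian Lie $R$-algebra of class at most $c$ on generators $y_1,\dots,y_s$. The Lie ring of $\Gamma$ is a quotient of $\mathfrak f$.

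Let $\mathfrak p\coloneqq R[x]/(x^c)\oplus R\delta$ be the Lie algebra in which the first summand is an abelian ideal and $[f,\delta]=xf$. Putting $T=\exp(x)$ identifies $R[x]/(x^c)$ with $M$, and identifies the group attached to $\mathfrak p$ with $P_c(m)$. So it suffices to embed $\mathfrak f$ in $\mathfrak p^{I}$, where
$$I\coloneqq\{1,\dots,s\}\times\{0,\dots,c-1\}^s.$$

The $R$-module $\mathfrak f$ is spanned by the $y_h$ and the left-normed brackets
\begin{equation}\label{eq-brackets}
[y_{h_1},y_{h_2},\dots,y_{h_k}],\qquad 2\le k\le c,\quad h_1>h_2\le h_3\le\dots\le h_k.
\end{equation}
Indeed, the metabelian law lets us permute the entries from the third one on. Antisymmetry and the Jacobi identity then bring the smallest index to the second place.

Let $\varepsilon_{ih}$ be the Kronecker symbol. Define $\varphi\colon\mathfrak f\to\mathfrak p^I$ by letting the $(i,\lambda)$-component of $\varphi(y_h)$ be $\varepsilon_{ih}+\lambda_h\delta$. The $(i,\lambda)$-component of the image of \eqref{eq-brackets} is
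\begin{equation}\label{eq-component}
(\varepsilon_{ih_1}\lambda_{h_2}-\varepsilon_{ih_2}\lambda_{h_1})\,\lambda_{h_3}\cdots\lambda_{h_k}\,x^{k-1}.
\end{equation}

Suppose that $\varphi$ kills a linear combination of the spanning elements. The coefficients of $x^0$ show that no $y_h$ occurs in it. Now fix $2\le k\le c$. For each $i$, the coefficient of $x^{k-1}$ is a polynomial $Q_i\in R[\lambda_1,\dots,\lambda_s]$ of degree at most $c-1$ which vanishes on $\{0,\dots,c-1\}^s$. The Vandermonde determinant of $0,\dots,c-1$ is a unit in $R$, so $Q_i=0$.

Given a bracket \eqref{eq-brackets}, consider the monomial $\lambda_{h_2}\cdots\lambda_{h_k}$ in $Q_{h_1}$. By \eqref{eq-component}, the second terms of brackets contribute to $Q_{h_1}$ only monomials whose indices are all at least $h_1$. Ours is not one of these, as $h_2<h_1$. Among the first terms, only that of the given bracket contributes our monomial. Hence the coefficient of this bracket is zero, and $\varphi$ is injective.
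\end{proof}

\subsection{Twisted Fermat surfaces}

The next lemma is a twisted form of Shioda's result \cite{Shioda}. It is essential that no condition is imposed on $w$.

\begin{lemma}\label{lemma-fermat}
Let $F$ be a field of characteristic $p$, let $w\in F^\times$, and let $q=p^e$ with $e\ge1$. Then the surface
$$S\colon\quad w\,(X^{q+1}-U^{q+1})=Y^{q+1}-V^{q+1}$$
in $\bP^3_F$ is geometrically integral. Moreover, $F(S)^{\pf}=F(t,\gamma)^{\pf}$ for some elements $t,\gamma$ which are algebraically independent over $F$.
\end{lemma}

\begin{proof}
As $p\nmid q+1$, the surface $S$ is smooth, hence geometrically integral. The field $F(S)$ is generated over $F$ by
$$\alpha\coloneqq\frac{U}{X-U},\qquad\beta\coloneqq\frac{V}{X-U},\qquad t\coloneqq\frac{Y-V}{X-U}.$$
Since $S$ lies in no plane, $t\notin F$. Since $F$ is algebraically closed in $F(S)$, the element $t$ is transcendental over $F$. The equation of $S$ becomes
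$$w\,(\alpha^q+\alpha+1)=t\beta^q+t^q\beta+t^{q+1}.$$
Put $b\coloneqq(t/w)^{1/q}\in F(t)^{\pf}$ and $\gamma\coloneqq\alpha-b\beta$. Then
$$\Bigl(\frac{t^q}{w}-b\Bigr)\beta=\gamma^q+\gamma+1-\frac{t^{q+1}}{w}.$$
The coefficient of $\beta$ is nonzero, because its $q$-th power is $t^{q^2}/w^q-t/w$. So $\beta$, and then $\alpha$, lie in $F(t,\gamma)^{\pf}$. This gives the asserted equality. The elements $t,\gamma$ are algebraically independent because $\dim S=2$.
\end{proof}

\section{Proofs of theorems}

Both theorems follow from the next statement.

\begin{theorem}\label{thm-main}
Let $c\geq 2$ and $q=p^e$ with $e\ge1$. Suppose that $q+1=md$, where $m>1$ is prime to $d$ and to $c!$. Then $P_c(m)$ acts faithfully by $\bk$-automorphisms on a finitely generated extension $F$ of $\bk$ such that
$$F^{\pf}\simeq\bk(x_1,\dots,x_{2c-1})^{\pf}\quad\text{over }\bk.$$
\end{theorem}

\begin{proof}
Put $P\coloneqq P_c(m)$, and let $\zeta\in\bk$ be a primitive $m$-th root of unity. Write $a\in M$ as $\sum_{i=0}^{c-1}a_i(T-1)^i$ with $a_i\in R$. Define characters of $M$ by
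$$\chi_0\coloneqq1,\qquad\chi_j(a)\coloneqq\zeta^{a_{j-1}}\quad(1\le j\le c).$$
Their common kernel is trivial, and
\begin{equation}\label{eq-characters}
\chi_j(Ta)=\chi_j(a)\chi_{j-1}(a)\qquad(1\le j\le c).
\end{equation}

Suppose that $P$ acts on a commutative $\bk$-algebra. We say that an element $f$ has \emph{weight} $\chi$ if $a(f)=\chi(a)f$ for all $a\in M$. We put
$$\Nm(f)\coloneqq\prod_{i=0}^{m-1}\sigma^i(f).$$
If $f$ has weight $\chi$, then $\sigma^i(f)$ has weight $\chi\circ T^i$. By \eqref{eq-norm-zero}, $\Nm(f)$ is then fixed by $M$, and hence by $P$.

We will construct a tower of finitely generated fields $\bk=F_0\subset F_1\subset\dots\subset F_{c-1}$ with compatible $P$-actions, and elements $u_j\in F_j^\times$, such that
\begin{enumerate}
\item[(a)] $F_j^{\pf}\simeq\bk(x_1,\dots,x_{2j})^{\pf}$ over $\bk$;
\item[(b)] $u_j$ has weight $\chi_j$ and $\Nm(u_j)=1$.
\end{enumerate}
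We start with the trivial action on $F_0$ and with $u_0\coloneqq1$.

\begin{step}\label{step-variable}
Let $1\le j\le c$, and suppose that $F_{j-1}$ has been constructed. Let $u\in F_{j-1}^\times$ have weight $\chi_{j-1}$ and norm $1$. We claim that the formulas
$$a(X)=\chi_j(a)X\quad(a\in M),\qquad\sigma(X)=uX$$
extend the action of $P$ to the polynomial ring $F_{j-1}[X]$. We only need to check the relations $\sigma^m=1$ and $a\sigma=\sigma\cdot(Ta)$ on $X$. The first holds because $\sigma^m(X)=\Nm(u)X=X$. For the second, \eqref{eq-characters} gives
$$a(\sigma(X))=\chi_{j-1}(a)\chi_j(a)\,uX=\chi_j(Ta)\,uX=\sigma\bigl((Ta)(X)\bigr).$$
\end{step}

\begin{step}
Let $1\le j\le c-1$, and suppose that $F_{j-1}$ and $u\coloneqq u_{j-1}$ have been constructed. The element $\zeta u$ also has weight $\chi_{j-1}$ and norm $1$. By Step~\ref{step-variable}, $P$ acts on the graded ring $F_{j-1}[X,U,Y,V]$ by
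\begin{align*}
a&\colon(X,U,Y,V)\longmapsto(\chi_j(a)X,\ \chi_j(a)U,\ Y,\ V),\\
\sigma&\colon(X,U,Y,V)\longmapsto(uX,\ \zeta uU,\ Y,\ \zeta V).
\end{align*}
Here $P$ acts on $Y$ and $V$ through the quotient $P/M$.

Put $\Phi\coloneqq X^d-U^d$ and $\Psi\coloneqq Y^d-V^d$. They have weights $\chi_j^d$ and $1$, respectively. Write $\sigma^i(X)=v_iX$ with $v_i\in F_{j-1}^\times$. Then $\sigma^i(U)=\zeta^iv_iU$, so
$$\sigma^i(\Phi)=v_i^d\,(X^d-\zeta^{id}U^d),\qquad\sigma^i(\Psi)=Y^d-\zeta^{id}V^d.$$
As $d$ is prime to $m$, the element $\zeta^d$ is a primitive $m$-th root of unity. With $w\coloneqq(v_0\cdots v_{m-1})^d$, we therefore have
$$\Nm(\Phi)=w\,(X^{q+1}-U^{q+1}),\qquad\Nm(\Psi)=Y^{q+1}-V^{q+1}.$$
Both polynomials are $P$-invariant. Let $S$ be the surface $\Nm(\Phi)=\Nm(\Psi)$ over $F_{j-1}$, and let $F_j\coloneqq F_{j-1}(S)$. Then the action of $P$ extends to $F_j$. Property (a) follows from Lemma~\ref{lemma-fermat} and induction.

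Since $d<q+1$, neither $\Phi$ nor $\Psi$ vanishes identically on $S$. Choose an integer $d'$ with $dd'\equiv1\pmod m$, and put
$$u_j\coloneqq(\Phi/\Psi)^{d'}\in F_j^\times.$$
It has weight $\chi_j^{dd'}=\chi_j$, and its norm is $1$ by the equation of $S$. This proves (b).
\end{step}

\begin{step}
Finally, apply Step~\ref{step-variable} with $j=c$ and $u=u_{c-1}$. We obtain an action of $P$ on $F\coloneqq F_{c-1}(Z)$, where $Z$ is a new variable of weight $\chi_c$. By (a), the field $F^{\pf}$ has the required form.

Suppose that $a\sigma^i$ acts trivially on $F$. It multiplies the element $V/Y$ of $F_1$ by $\zeta^i$, so $\sigma^i=1$. Then $a$ fixes $u_1,\dots,u_{c-1}$ and $Z$, whose weights are $\chi_1,\dots,\chi_c$. Hence $a=0$, and the action is faithful.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cremona}]
Let $m$ be the largest power of $\ell$ dividing $p^e+1$. Automorphisms of a field extend uniquely to its perfect closure. So Theorem~\ref{thm-main} embeds $P_c(m)$ in $\Cr_{2c-1}^{\pf}(\bk)$. Adjoining fixed variables, we embed it in $\Cr_n^{\pf}(\bk)$. By Lemma~\ref{lemma-class}, it is an $\ell$-group of class exactly $c$. Any subgroup of smaller class is proper, so it has index at least $\ell$.

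It remains to see that $\ell$ can be arbitrarily large. For $i<k$, the number $p^{2^i}+1$ divides $p^{2^k}-1$. Hence no odd prime divides two of the numbers $p^{2^k}+1$ with $k\ge1$. Each of these numbers exceeds $2$ and is not divisible by $4$, so each has an odd prime factor. This gives infinitely many primes $\ell$, all different from $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-metabelian}]
Let $m$ be the largest divisor of $p^e+1$ all of whose prime factors divide $|\Gamma|$. Then $m$ satisfies the hypotheses of Theorem~\ref{thm-main}, and the exponent of $\Gamma$ divides $m$. Let $F$ be the field given by that theorem. Being finitely generated over $\bk$, it embeds in the rational function field $\bk(x_1^{1/p^N},\dots,x_{2c-1}^{1/p^N})$ for some $N$. So $F$ is the function field of a unirational variety $W$ of dimension $2c-1$.

Put $r\coloneqq sc^s$. The group $P_c(m)^r$ acts faithfully on $E\coloneqq\bk(W^r)$. By Lemma~\ref{lemma-subquotient}, we have $\Gamma\simeq H/H_0$ for some subgroups $H_0\trianglelefteq H\le P_c(m)^r$. By Galois theory, $\Gamma$ acts faithfully on the fixed field $E^{H_0}$.

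Choose a projective model of $E^H$, and let $X$ be its normalization in $E^{H_0}$. Then $X$ is a normal projective variety of dimension $r(2c-1)$ on which $\Gamma$ acts faithfully by automorphisms. It is dominated by $W^r$, hence unirational.
\end{proof}

\end{document}
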